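# Radius to Frequency Mapping of Radio Pulsars without a Beam Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequency evolution of pulsar profiles is usually attributed to radius to frequency mapping (RFM), but emission heights derived from it depend on an assumed beam shape. We show that this assumption can be removed for a flux-limited population. The RFM index follows in closed form from the covariance of the spectral index with either the pulse width or the slope of the polarization angle. The beams may be conal, patchy or fan-like, and may differ from star to star. No distances or luminosity function are needed. In their place we require that intrinsic spectra be uncorrelated with the viewing geometry, and we give the bias when they are not. We also obtain the mean emission height for asymmetric beams, and a sign test that separates RFM from a beam contracting at fixed height. The last section relates the observed mean spectral index to that of the total emitted power.

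## 1 Introduction

For more than fifty years, the narrowing of pulse profiles with frequency has been taken to mean that higher frequencies are emitted closer to the star [1–3]. Seiradakis and Wielebinski [4] organized their review of pulsar morphology around this idea, and treated widths, spectra and polarization as separate observational properties. The quantities to be determined are the emission height $r(\nu)$, measured from the centre of the star, and the *RFM index*

$$k=\frac{d\ln r}{d\ln\nu}.$$

The value in common use, $k=-0.26\pm0.09$ [5], assumes that profile edges mark the last open field lines. The alternative method uses the lag of the polarization angle curve behind the profile [6], and assumes a symmetric beam. Real beams may be patchy [7] or fan-like [8,9], and sweepback makes even a filled beam asymmetric [10].

Recent observations have sharpened the problem. About a third of a wide-band sample broadens with frequency, and the heights given by the two methods are uncorrelated [11]. The lag has the expected sign in only about 62% of a large polarimetric sample [12]. In PSR B1237+25 the profile nearly doubles in width while the lag stays constant [13].

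In this paper we remove the beam model. Let $s$ be the observed spectral index, $R$ the steepest gradient of the polarization angle, and $\Lambda=\ln(S/S_0)$ the logarithm of the flux density in units of the sample limit. For narrow beams of arbitrary shape we prove that

$$k=-\,\frac{2\,\mathrm{Cov}(s,\ln R)}{\langle\Lambda\rangle-\mathrm{Cov}(\Lambda,\ln R)}.\tag{1}$$

The assumptions are listed in Sect. 3.1. Equation (10) gives $k$ from pulse widths instead, Eq. (16) covers wide beams, and Eq. (18) gives the height itself.

It is known that a shrinking beam alters the observed spectrum [14,15]. The effect has been simulated for particular beams [16] and looked for in data [17]. Our argument is an integration by parts of the kind used by Stein [18]. It is related to Kellermann's treatment of flux-limited samples [19] and to Price's covariance equation [20]. To our knowledge, the shape-independent relations derived here are new.

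The paper is analytical. We analyse no catalogue and claim no new numerical value of $k$.

## 2 Emission Height Milestones

Table 1 lists the main methods and what each requires of the beam.

**Table 1.** Emission height milestones

| Date | Method | Requirement on the beam | Reference |
|---|---|---|---|
| 1978, 2012 | Delays between frequencies | A known fiducial point | [3,21] |
| 1991 | Lag of the polarization angle | Symmetry about the fiducial plane | [6] |
| 2002, 2003 | Widths converted to heights | Circular cone on specified field lines | [5,22] |
| 2007 | Population simulation | A specified family of beams | [16] |
| 2025 | Wide-band lags | Symmetric profile or cones | [11,13] |
| This work | Flux-limited covariances | Any pattern fixed on the field lines | |

## 3 Morphology

### 3.1 Radius to Frequency Mapping

We make three assumptions.

**(A)** Radiation of frequency $\nu$ leaves a dipole field tangentially at radius $r(\nu)$. Its distribution among the field lines is arbitrary, but does not depend on $\nu$. This is the RFM hypothesis. The total power $\Pi(\nu)$ has the *intrinsic index* $a=d\ln\Pi/d\ln\nu$.

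**(B)** Pulsars are oriented at random with respect to the Earth.

**(C)** The pulsars of the sample share one value of $k$. Within the sample, $a$ is uncorrelated with the geometrical quantity that is being correlated with $s$.

All indices are local values at the frequency where the sample is selected, so no power laws are assumed. The basic identities use only (A) and (B).

Let $\alpha$ and $\zeta=\alpha+\beta$ be the angles of the magnetic axis and of the line of sight from the spin axis. A field line has a magnetic azimuth $\chi$ and obeys $\sin^2\theta=qr$, where $q$ is constant. We write $u=qr$. The tangent to the line makes an angle $\rho$ with the magnetic axis, where

$$\cos\rho=\frac{2-3u}{\sqrt{4-3u}},\qquad d\Omega=J\,du\,d\chi,\qquad J=\frac{9(2-u)}{2(4-3u)^{3/2}}.\tag{2}$$

If the lines in $dq\,d\chi$ carry a fraction $b(q,\chi)\,dq\,d\chi$ of the power, the intensity at distance $d$ is

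$$I=\frac{\Pi\;b(u/r,\chi)}{d^2\,r\,J(u)}.\tag{3}$$

The polarization angle follows the rotating vector model [23], with $R=\sin\alpha/|\sin\beta|$.

We include rotation to first order in $r/R_{lc}$, where $R_{lc}$ is the light cylinder radius. At this order the profile is advanced, relative to the polarization angle curve, by $\Delta=4r/R_{lc}$ [6,24]. We measure longitude $\phi$ from the inflection of that curve, so Eq. (3) is evaluated at $\phi_m=\phi+\Delta$. Refraction is neglected, and the two poles are counted as separate beams.

### 3.2 Integrated Pulses

For a narrow beam ($\rho\ll\sin\alpha$), $J$ is constant and $\rho=\tfrac32\sqrt u$. Equation (3) then describes a fixed pattern $B$ whose angular scale is $\lambda\propto r^{1/2}$:

$$I=\frac{\Pi}{d^2\lambda^2}\,B\!\left(\frac{\phi_m\sin\alpha}{\lambda},\frac{\beta}{\lambda}\right).\tag{4}$$

The mean flux density $S$, and any width $W$ defined by the shape of the profile, therefore have the form

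$$S=\frac{\Pi}{\lambda}\,F(\beta/\lambda),\qquad W=\lambda\,w(\beta/\lambda).\tag{5}$$

The functions $F$ and $w$ are unknown and differ between stars. We call $\mu=d\ln W/d\ln\nu$ the *width index*.

*The profiles of one pulsar determine neither the size nor the sign of $k$.* To see this, take any observed $I(\phi,\nu)$ with $\beta\ne0$. Choose any positive $\Pi(\nu)$ and any strictly monotonic $r(\nu)$. The second argument of $B$ in Eq. (4) fixes $\nu$, and the first then fixes $\phi$. Equation (4) can thus be read as a definition of $B$, and this pattern reproduces the data exactly.

The missing information lies in (B): a population samples all the cuts through its beams with known weights.

## 4 Flux Densities

### 4.1 Flux-limited samples

Consider all pulsars with $S>S_0$. By $\langle X\rangle$ we mean the expected sum of $X$ over this sample, divided by the expected number of members. This is the large-sample limit of the ordinary mean. The averages used are assumed finite.

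We take $S(\beta)$ to be Lipschitz continuous and to vanish at large $|\beta|$. We also take $\ln W$ to be Lipschitz where $S\ge S_0$. Equivalent or r.m.s. widths are therefore preferable to $W_{10}$, which can jump.

Let $Y$ stand for either $\ln W$ or $-\ln R$. Its derivative $\dot Y$ with respect to $\ln\nu$ is $\mu$ or $0$, respectively. *Under (A) and (B), for any mixture of narrow beams,*

$$\langle s\rangle=\langle a\rangle+\tfrac12\langle k(\Lambda-1)\rangle,\tag{6}$$

$$\mathrm{Cov}(s,Y)+\langle\Lambda\dot Y\rangle=\mathrm{Cov}(a,Y)+\tfrac12\langle k\Lambda\rangle+\tfrac12\mathrm{Cov}\big(k(\Lambda-1),Y\big).\tag{7}$$

To prove this, fix one star and let a prime denote $\partial/\partial\beta$. Differentiating Eq. (5) gives

$$s=a-\frac k2-\frac k2\,\beta\Lambda',\qquad \dot Y=\frac k2\,(1-\beta Y').\tag{8}$$

The second relation also holds for $Y=-\ln R=\ln(|\beta|/\sin\alpha)$, since both sides are then zero.

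Put $\Lambda_+=\max(\Lambda,0)$. The functions $\beta\Lambda_+$ and $\beta\Lambda_+Y$ are absolutely continuous, also at $\beta=0$, and vanish at large $|\beta|$. Their derivatives therefore integrate to zero. With all integrals taken over $\Lambda>0$,

$$\int(\Lambda+\beta\Lambda')\,d\beta=0,\qquad\int(\Lambda Y+\beta\Lambda'Y+\Lambda\beta Y')\,d\beta=0.$$

We multiply by $k/2$ and eliminate the unobservable gradients with Eq. (8):

$$\int(s-a)\,d\beta=\frac k2\int(\Lambda-1)\,d\beta,$$

$$\int\big[(s-a)Y+\Lambda\dot Y\big]d\beta=\frac k2\int\big[\Lambda+(\Lambda-1)Y\big]d\beta.\tag{9}$$

By (B), the Earth lies in $d\beta$ with probability $\tfrac12\sin\alpha\,d\beta$. We multiply both relations by $\tfrac12\sin\alpha$, sum over the stars and divide by the expected sample size. The first becomes Eq. (6). Subtracting $\langle Y\rangle$ times Eq. (6) from the second gives Eq. (7), which completes the proof.

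### 4.2 The RFM index from widths

With (C) and $Y=\ln W$, Eq. (7) becomes

$$k=2\,\frac{\langle\Lambda\mu\rangle+\mathrm{Cov}(s,\ln W)}{\langle\Lambda\rangle+\mathrm{Cov}(\Lambda,\ln W)}.\tag{10}$$

The first term of the numerator is the narrowing of the individual profiles. The second accounts for the lines of sight that enter and leave the sample as the frequency changes.

The denominator is measurable and must be non-zero. It is simplest for *power-law counts*, by which we mean that the number of stars of each type within distance $d$ grows as $d^{2\gamma}$. Each line of sight then enters with weight $F^\gamma$. Moreover, $\Lambda$ is exponentially distributed with mean $1/\gamma$, independently of the type of star and of $\beta$. Hence

$$k=2\langle\mu\rangle+2\gamma\,\mathrm{Cov}(s,\ln W).\tag{11}$$

A disc has $\gamma=1$ and a uniform volume has $\gamma=3/2$.

The covariance can decide the sign of the answer. As an example, take identical stars with power-law counts and

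$$B(x,y)=\exp\!\left(-y^2-x^2/|y|^{2n}\right).$$

This is a pencil beam for $n=0$, a fan for $n=1$ and a flaring fan for $n=2$. With $t=\beta/\lambda$ we have $F\propto|t|^ne^{-t^2}$ and $w\propto|t|^n$, so that

$$\mu=\tfrac12k(1-n),\qquad s=\text{const}+kt^2.$$

Reading the widths as beam sizes gives $2\mu=k$, $0$ and $-k$ in the three cases. For $n=2$ every pulsar broadens with frequency, although ordinary RFM ($k<0$) holds exactly.

In the sample, $T=\gamma t^2$ has a gamma distribution of unit scale, for which $\mathrm{Cov}(T,\ln T)=1$. Thus $\mathrm{Cov}(s,\ln|t|)=k/(2\gamma)$. Equation (11) returns $(1-n)k+nk=k$ for every $n$.

## 5 Polarisation

### 5.1 Narrow beams

With (C) and $Y=-\ln R$, Eq. (7) is Eq. (1). It uses no widths, and it does not require $\alpha$ and $\beta$ separately. This is useful because $R$ is the most reproducible result of a polarimetric fit [12].

*The agreement of Eqs. (1) and (10) is a test with no free parameter.* For power-law counts, the difference of the two forms of Eq. (7) is

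$$\langle\mu\rangle+\gamma\,\mathrm{Cov}(s,\ln WR)=\mathrm{Cov}\!\left(\gamma a+\tfrac12(1-\gamma)k,\ \ln WR\right).\tag{12}$$

Suppose that the pattern $B$ is independent of the other parameters of the star. The product $WR$ depends only on $(B,t)$. The sample weight factorizes into a function of $(B,t)$ and a function of the other parameters, so the right-hand side vanishes.

The test therefore holds even if $a$ and $k$ are correlated with period, inclination or height. For the same reason, it checks (A) but does not check (C).

### 5.2 Wide beams

We now drop the small-angle approximation. In this subsection and the next, $\Lambda=\ln(I/I_0)$ and $s=\partial\ln I/\partial\ln\nu$ refer to a given longitude. Averages run over all pulsars and all longitudes with $I>I_0$. We take $I$ to be Lipschitz, with $I>I_0$ only for $\rho\le\rho_*<90^\circ$.

Let $\mathbf n$ and $\mathbf m$ be unit vectors along the ray and along the magnetic axis. Per unit of $\ln r$, a ray moves over the sky with velocity $\mathbf V=u\,\partial/\partial u$. Its length is $uJ/\sin\rho$ and its divergence is $J^{-1}d(uJ)/du$. Since $\sin^2\rho=9u(1-u)/(4-3u)$, Eq. (2) gives

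$$\mathbf V=\tfrac12(1+\xi)(\mathbf n\cos\rho-\mathbf m),\qquad\nabla\!\cdot\!\mathbf V=1+\delta,\tag{13}$$

$$1+\xi=\frac{2-u}{(1-u)\sqrt{4-3u}},\qquad\delta=\frac{u(10-3u)}{2(2-u)(4-3u)}.$$

The lag $\Delta\propto r$ adds a rigid rotation. The total velocity is $\mathbf U=\mathbf V-\Delta\,\partial/\partial\phi$, which has the same divergence. Writing $U(Y)=\mathbf U\cdot\nabla Y$, its components are

$$2U(\zeta)=(1+\xi)\big[\sin\beta+\sin\alpha\cos\zeta\,(1-\cos\phi_m)\big],$$

$$2U(\phi)=(1+\xi)\frac{\sin\alpha}{\sin\zeta}\sin\phi_m-2\Delta.\tag{14}$$

*For a common $k$ and any Lipschitz function $Y$ on the sky,*

$$\mathrm{Cov}(s-a,Y)=k\Big[\mathrm{Cov}(\Lambda,Y)+\langle\Lambda\,U(Y)\rangle+\mathrm{Cov}\big((\Lambda-1)\delta,Y\big)\Big].\tag{15}$$

Indeed, differentiating Eq. (3) gives $s=a-k(1+\delta)-kU(\Lambda)$. The integral of $\nabla\cdot(\Lambda_+Y\mathbf U)$ over the sphere is zero. Eliminating $U(\Lambda)$ from it, we obtain

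$$\int_{\Lambda>0}(s-a)Y\,d\Omega=k\int_{\Lambda>0}\big[(\Lambda-1)(1+\delta)Y+\Lambda\,U(Y)\big]d\Omega.$$

By (B), lines of sight and longitudes are sampled in proportion to $d\Omega$. Summing over the stars, with $Y-\langle Y\rangle$ in place of $Y$, proves Eq. (15).

We now choose $Y=1/R=|\sin\beta|/\sin\alpha$ and apply (C):

$$k=\frac{2\,\mathrm{Cov}(s,1/R)}{\langle\Lambda/R\rangle+2\,\mathrm{Cov}(\Lambda,1/R)+E}.\tag{16}$$

By Eq. (14), the remainder is exactly

$$E=\Big\langle\frac{\Lambda}{R}\big[(1+\xi)\cos\beta-1\big]\Big\rangle+\big\langle\Lambda(1+\xi)\,\mathrm{sgn}\beta\,\cos\beta\cos\zeta\,(1-\cos\phi_m)\big\rangle+2\,\mathrm{Cov}\big((\Lambda-1)\delta,1/R\big).$$

It can be bounded without knowing $\alpha$. We have $\cos\rho\le\cos\beta\le1$, and $u<2/3$ gives

$$1-(1+\xi)\cos\rho=\frac{u}{(1-u)(4-3u)}\le\frac{u}{2(1-u)}\le\xi.$$

The square bracket in $E$ is therefore at most $\xi$ in magnitude. Both $\xi$ and $\delta$ increase with $u$. Denoting their values at $\rho_*$ by an asterisk,

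$$|E|\le\xi_*\langle\Lambda/R\rangle+(1+\xi_*)\langle\Lambda(1-\cos\phi_m)\rangle+2\delta_*\big\langle|\Lambda-1|\,|R^{-1}-\langle R^{-1}\rangle|\big\rangle.\tag{17}$$

For $\rho_*=10^\circ$, $(\xi_*,\delta_*)=(0.012,0.009)$. For $\rho_*=20^\circ$ they are $(0.049,0.035)$.

The numerator of Eq. (16) does not depend on how the profiles are aligned in frequency. A misalignment adds a multiple of $\partial\Lambda/\partial\phi$ to $s$, and this integrates to zero over the bright longitudes of each pulsar.

### 5.3 Emission heights

Let $z=R_{lc}\phi/4$ be the longitude expressed as a length, and let the profiles be aligned on their polarization angle curves. The usual lag method [6] equates $r$ with $-z$ at the profile centre, so any asymmetry of the beam is mistaken for height. The two can be separated because asymmetry scales as $r^{1/2}$, whereas the lag scales as $r$.

*For $k\ne0$, under (A)–(C) and for beams of any asymmetry, the quantity*

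$$H=\frac{\langle\Lambda z(1-\beta\cot\alpha)\rangle+2\,\mathrm{Cov}(\Lambda,z)-(2/k)\,\mathrm{Cov}(s,z)}{\langle\Lambda\rangle}\tag{18}$$

*equals the mean height $\bar r=\langle\Lambda r\rangle/\langle\Lambda\rangle$, with a relative error of order $\rho_*$.* Here $\rho_*\sim(r/R_{lc})^{1/2}$ is the radius of the open cone, and $\sin\alpha$ is bounded away from zero.

To derive this, note that $\phi$ and $\beta$ are of order $\rho_*$, while $\xi$, $\delta$ and $\Delta$ are of order $\rho_*^2$. The beam avoids the spin axis, so $\phi$ is smooth on it. Equation (14) gives

$$2U(z)=z(1-\beta\cot\alpha)-r+O(\rho_*^3R_{lc}).$$

For $Y=z$, the last term of Eq. (15) is also $O(\rho_*^3R_{lc})$. Solving that equation for $\langle\Lambda r\rangle$ gives Eq. (18).

To reach this accuracy, $k$ must be taken from Eq. (16) with the second term of $E$ included. Both that term and $\beta\cot\alpha$ need the fitted angles. The sweepback distortion of the open region [10] needs no correction, because it changes only the pattern $b$.

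Cordes [3] pointed out an alternative to RFM: the height may be fixed, while the bright field lines move towards the axis with increasing frequency. If the pattern contracts self-similarly, total intensity cannot distinguish this from RFM. The sign of $H$ can.

Let $k$ denote the rate at which the pattern scales in $u$, which is what Eqs. (1), (10) and (16) measure. Let $k_r$ be the true index of the height. The derivation is unchanged, except that now $\mathbf U=\mathbf V-(k_r/k)\Delta\,\partial/\partial\phi$. The term $-r$ in $2U(z)$ becomes $-(2k_r/k-1)r$, and so

$$H=\left(\frac{2k_r}{k}-1\right)\bar r.\tag{19}$$

*RFM gives $H=+\bar r$, whereas contraction at a fixed height gives $H=-\bar r$.* The question raised for PSR B1237+25 [13] can thus be put to pulsars that have no symmetric cones.

### 5.4 Millisecond Pulsars

In millisecond pulsars $r/R_{lc}$ is not small, and the field need not be dipolar [25]. Our derivation does not cover them, and they should be left out of the sample.

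## 6 Distributions

### 6.1 Spectral Index distribution

The mean index of $-1.75\pm0.1$ found in [4] refers to our particular cuts through the beams. Equation (6) relates such a mean to that of the total power, and it does not need (C). For power-law counts,

$$\langle s\rangle-\langle a\rangle=\tfrac12\langle k\rangle\left(\frac1\gamma-1\right).\tag{20}$$

The difference vanishes for a disc, whatever the beam shapes. For $1\le\gamma\le3/2$ and $|\langle k\rangle|\le2/3$ it is at most $1/9$. Under (A) and (B), therefore, *a steep mean spectrum belongs to the total emitted power*. Beams shrinking away from the line of sight cannot produce it.

The intensity on a fixed field line has the index $a-k$. Relative to this, for $k<0$, the observed spectrum is steeper on average by $\tfrac12|\langle k\rangle|(1+1/\gamma)$. This quantifies the effect described in [14,15].

These statements concern local indices of the members of a flux-limited sample. They apply only approximately to the heterogeneous catalogue used in [4].

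### 6.2 Period and Period derivative distribution

The spectral index is correlated with the spin-down power [26], and the width with the period. Such correlations would violate (C), but they can be removed.

Our identities hold star by star, so any function of $(P,\dot P)$ may be subtracted from $Y$ inside the covariances. We subtract the mean of $Y$ at given $(P,\dot P)$. It is then enough that $a$ and $Y$ be uncorrelated *at a fixed position in the $P$–$\dot P$ diagram*.

### 6.3 Selection effects and errors

The limit $S_0$ may depend on period, dispersion measure and sky position, since none of these involves $\beta$.

For a survey limited in signal to noise ratio, $S$ is replaced by $S/\sqrt W$ and $s$ by $s-\mu/2$. This changes only a constant in Eq. (8), so Eqs. (1) and (10) keep their form. Likewise, $S$ may be multiplied by a smooth function of $WR$ that vanishes where the swing is too small to measure. In that case $s$ is the index of the product. Other selection that depends on $\beta$ is not corrected, and scattered profiles must be excluded.

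Independent zero-mean errors in $s$ and $\ln R$ leave the covariances in Eq. (1) unchanged, so they cause no bias in a large sample.

Let $D$ be the denominator of Eq. (1) or (10), and let a tilde denote the deviation from the mean. Linearizing the ratio for $N$ independent pulsars gives

$$\sigma_k^2=\frac{4}{ND^2}\,\mathrm{Var}\!\left[\tilde s\tilde Y+\Lambda\dot Y-\frac k2\big(\Lambda+\tilde\Lambda\tilde Y\big)\right].\tag{21}$$

When the first term dominates and $s$ and $Y$ are nearly independent, $\sigma_k\approx2\sigma_s\sigma_Y/(|D|\sqrt N)$. As an illustration, the assumed values $\sigma_s=0.6$, $\sigma_Y=1$, $D=1$ and $N=400$ give $\sigma_k\approx0.06$. Spectral indices now exist for more than 1100 pulsars [26] and polarization slopes for 480 [12], although their complete subsamples will be smaller.

The main systematic error comes from (C). By Eq. (7), a residual correlation shifts the result by exactly $2\,\mathrm{Cov}(a,Y)/D$. With the values above, a correlation coefficient of about 0.05 would match the statistical error. Any value of $k$ obtained by this method should be quoted together with that sensitivity and with the outcome of the test in Eq. (12).

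## References

1. Komesaroff M.M., 1970, Nature 225, 612
2. Ruderman M.A., Sutherland P.G., 1975, ApJ 196, 51
3. Cordes J.M., 1978, ApJ 222, 1006
4. Seiradakis J.H., Wielebinski R., 2004, A&A Rev. 12, 239
5. Kijak J., Gil J., 2003, A&A 397, 969
6. Blaskiewicz M., Cordes J.M., Wasserman I., 1991, ApJ 370, 643
7. Lyne A.G., Manchester R.N., 1988, MNRAS 234, 477
8. Wang H.G., et al., 2014, ApJ 789, 73
9. Dyks J., Rudak B., 2015, MNRAS 446, 2505
10. Dyks J., Harding A.K., 2004, ApJ 614, 869
11. Jaroenjittichai P., et al., 2025, arXiv:2509.11945
12. Lei H., et al., 2026, arXiv:2612.30637
13. Rankin J.M., et al., 2025, arXiv:2511.12716
14. Kramer M., et al., 1994, A&AS 107, 515
15. Sieber W., 1997, A&A 321, 519
16. Karastergiou A., Johnston S., 2007, MNRAS 380, 1678
17. Chen J.L., Wang H.G., 2014, ApJS 215, 11
18. Stein C.M., 1981, Ann. Statist. 9, 1135
19. Kellermann K.I., 1964, ApJ 140, 969
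20. Price G.R., 1970, Nature 227, 520
21. Hassall T.E., et al., 2012, A&A 543, A66
22. Mitra D., Rankin J.M., 2002, ApJ 577, 322
23. Radhakrishnan V., Cooke D.J., 1969, Astrophys. Lett. 3, 225
24. Dyks J., 2008, MNRAS 391, 859
25. Bilous A.V., 2026, arXiv:2610.15779
26. Posselt B., et al., 2023, MNRAS 520, 4582
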